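\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\non}{\mathord{\sim}}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\Not}{\mathop{\mathtt{not}}}
\newcommand{\dfs}{\mathtt{defeasibly}}
\newcommand{\ovr}{\mathtt{overruled}}
\newcommand{\Prod}{\textstyle\prod\nolimits}

\title{The Phase Transition between Defeasible Logic\\ and Stable Model Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Defeasible logic agrees with the sceptical stable model semantics of its
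meta-program on acyclic theories. On theories with cycles the stable models
may fail to exist, and when they exist they may support more conclusions. We
ask how often each of these happens.

We answer both questions for the standard sparse random model of two-literal
programs, in which each of $n$ atoms has on average $c$ attackers. For every
$c$ we determine the limit distribution of the number of stable models, and
hence the limiting probability that one exists. This probability is positive
for every $c\neq e=2.718\ldots$, vanishes at $c=e$, and tends to one as $c$
grows. Up to $c=e$, defeasible logic decides all but $o(n)$ atoms. Beyond
$c=e$, the stable models form a mixed Poisson number of distant clusters, and
defeasible logic misses a linear number of sceptical conclusions. The results
apply equally to answer sets of random programs, stable extensions of random
argumentation frameworks, and kernels of sparse random digraphs.
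\end{abstract}

\section{Introduction}

Defeasible logic \cite{Nute} is a rule-based formalism for reasoning with
exceptions. Its conclusions can be computed in linear time \cite{Maher}. By
contrast, it is NP-complete to decide whether a logic program has a stable
model \cite{MT}. One would therefore like to use defeasible logic as a cheap
substitute for sceptical reasoning with stable models, and to know what is
lost by doing so.

Antoniou, Billington, Governatori and Maher \cite{ABGM} made this comparison
precise. They translate a theory $D$ into a meta-program $\M(D)$ and show that
the conclusions of $D$ hold in every stable model of $\M(D)$. If $D$ is
\emph{decisive}, that is, if its dependency graph is acyclic, then a stable
model exists and the converse holds too. Without decisiveness there are small
examples with no stable model, and small examples in which the stable models
support extra conclusions. Such examples do not tell us whether these failures
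are rare or typical. Nor do the graph conditions that guarantee a stable
model, from Richardson's theorem \cite{Richardson} to its recent extensions
\cite{DW}, since they restrict odd cycles, and a large theory usually has many.

Typical behaviour is studied through random programs. Earlier work has:
(i) observed experimentally that the probability of having a stable model
varies sharply with the density of rules \cite{ZL,NT}; (ii) shown that dense
random digraphs almost surely have kernels, so that the corresponding programs
have stable models \cite{FV,Tomescu,NT}; and (iii) computed the limit of the
\emph{expected number} of stable models of two-literal programs with a linear
number of rules \cite{WWM}. In the last model the expectation is a positive
constant at every density, so it neither proves nor rules out that stable
models exist. To our knowledge the probability that they do has only been
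estimated by experiment.

This paper determines that probability. Let each ordered pair of distinct
atoms be an attack with probability $c/n$, and let $W$ be defined by $We^W=c$.
We prove the following as $n\to\infty$.
\begin{quote}
If $c<e$, a stable model exists with limiting probability
$e^{W}\sqrt{(1-W)/(1+W)}$, and defeasible logic decides all but $o(n)$ atoms.

If $c=e$, the probability of a stable model tends to zero.

If $c>e$, a stable model exists with limiting probability
$1-\E e^{-\Lambda}\in(0,1)$, for an explicit random variable $\Lambda$. When
one exists, defeasible logic misses a linear number of sceptical conclusions.
\end{quote}
Thus stable models disappear at a single density and then return, and this is
exactly the density at which defeasible logic stops being an accurate
substitute for them. We also obtain the limit distribution of the number of
stable models, and we allow self-attacks.

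The proofs build on several known ideas. The constant $e$ is the threshold for
draws in the corresponding game on a Poisson tree \cite{HM}, a relative of the
phenomenon found by Karp and Sipser \cite{KS}. Recursions on trees of the kind
used in Section~\ref{sec:trees} are surveyed in \cite{AB}. We use planted
distributions, as in \cite{AC}, and we condition on short cycles, following
Robinson and Wormald \cite{RW} and Janson \cite{Janson}. In those applications
the short cycles asymptotically determine the normalised number of solutions.
Here they determine only the parameter of a Poisson law, and we need
conditional moments of all orders.

Sections 2 and 3 recall what we need about defeasible logic and logic
programs. Section 4 introduces random theories and the objects that describe
their limits. Section 5 states and proves the main theorems.

\section{Defeasible Logic}

\subsection{Theories}

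We need only theories without facts, strict rules or priorities. Such a theory
is a finite set of \emph{defeasible rules} $A\Rightarrow q$ and
\emph{defeaters} $A\leadsto q$, where the body $A$ is a finite set of literals
and the head $q$ is a literal. A defeasible rule can support its head. A
defeater can only block the complementary literal $\non q$.

\subsection{Proof Theory}

The conclusion $+\partial q$ says that $q$ is defeasibly provable, and
$-\partial q$ says that $q$ is demonstrably not. For the theories above, the
provable conclusions of these forms are the least set closed under two rules
\cite{ABGM}.
\begin{itemize}
\item Infer $+\partial q$ if some defeasible rule for $q$ has $+\partial a$
for every $a$ in its body, and every rule for $\non q$ has $-\partial a$ for
some $a$ in its body.
\item Infer $-\partial q$ if every defeasible rule for $q$ has $-\partial a$
for some $a$ in its body, or some rule for $\non q$ has $+\partial a$ for
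every $a$ in its body.
\end{itemize}
The logic is coherent: no literal receives both tags. We call a literal
\emph{decided} if it receives one.

\section{Semantics of Logic Programs}

\subsection{Stable Model Semantics}

Let $P$ be a propositional program and $M$ a set of atoms. Delete the clauses
that contain $\Not a$ for some $a\in M$, and delete the negative literals from
the others. Then $M$ is a \emph{stable model} of $P$ if it is the least model
of the result \cite{GL}. The \emph{sceptical conclusions} of $P$ are the atoms
that belong to every stable model.

\subsection{The Meta-Program}

For the theories of Section 2, the meta-program $\M(D)$ of \cite{ABGM}
simplifies, once the predicates with fixed truth values are evaluated, to
\begin{align*}
\dfs(q)&\leftarrow \dfs(a_1),\dots,\dfs(a_r),\Not\ovr(q),\\
\ovr(q)&\leftarrow \dfs(b_1),\dots,\dfs(b_t).
\end{align*}
There is a clause of the first kind for each rule $a_1,\dots,a_r\Rightarrow q$,
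and one of the second kind for each rule or defeater with head $\non q$ and
body $b_1,\dots,b_t$. The conclusions of $D$ are exactly those of $\M(D)$
under the Kunen semantics \cite{Kunen,ABGM}.

\section{Random Defeasible Theories}

\subsection{Theories from Digraphs}

Let $G$ be a digraph on the atoms $1,\dots,n$, with loops allowed. An arc
$a\to b$ means that $a$ is attacked by $b$. The theory $D(G)$ has a rule
$\Rightarrow a$ for each atom and a defeater $b\leadsto\neg a$ for each arc
$a\to b$. The program $P(G)$ has a clause $a\leftarrow\Not b$ for each arc
$a\to b$. A \emph{kernel} of $G$ is a set $x$ of atoms such that
\[
a\in x\quad\Longleftrightarrow\quad a\text{ has no out-neighbour in }x .
\]
Kernels are the stable extensions of the argumentation framework given by $G$
\cite{Dung}. Their connection with stable models is well known \cite{DT}.

\begin{propn}\label{prop:kernel}
\begin{itemize}
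\item[(a)] The map $M\mapsto\{a:\dfs(a)\in M\}$ is a bijection from the stable
models of $\M(D(G))$ to the kernels of $G$. The stable models of $P(G)$ are
the complements of the kernels.
\item[(b)] In $D(G)$ we infer $+\partial a$ when $-\partial b$ holds for all
out-neighbours $b$ of $a$, and $-\partial a$ when $+\partial b$ holds for some
out-neighbour. An atom tagged $+\partial$ lies in every kernel, and an atom
tagged $-\partial$ lies in none.
\end{itemize}
\end{propn}
\begin{proof}
A set $M$ is stable for $\M(D(G))$ iff it contains each $\ovr(\neg a)$ and no
$\dfs(\neg a)$, contains $\dfs(a)$ exactly when it omits $\ovr(a)$, and
contains $\ovr(a)$ exactly when it contains $\dfs(b)$ for some arc $a\to b$.
This is the kernel condition. A set is stable for $P(G)$ iff it consists of
the atoms with an out-neighbour outside it. This proves (a). The first claim
of (b) restates the inference rules, and the second follows by induction on
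derivations.
\end{proof}

The program $P(G)$ has no positive body atoms, so its Kunen and well-founded
semantics coincide. They are computed by the propagation in (b). Our
statements about defeasible logic therefore hold for these semantics as well.

\subsection{The Random Model}

Fix $c>0$ and $d\ge0$. The digraph $G_n$ contains each arc between distinct
atoms with probability $c/n$ and each loop with probability $d/n$, all
independently. Then $P(G_n)$ is the linear model of \cite{WWM}. Let $Z_n$ be
the number of kernels of $G_n$. We write \emph{whp} for ``with probability
tending to one as $n\to\infty$''.

Define $W>0$ by $We^W=c$, and put $\rho=e^{-W}=W/c$. Thus $\rho$ is the unique
solution of $\rho=e^{-c\rho}$, and $W<1$ iff $c<e$. Let $W_*\in(0,1]$ solve
$W_*e^{-W_*}=We^{-W}$, so that $W_*=W$ when $c\le e$ and $W_*<1$ when
$c\ne e$. Put
\[
z_1=\frac{e^{(c-d)\rho}}{1+W},\qquad
\mu=\sum_{\ell\ge2\text{ even}}\frac{W_*^\ell}{\ell}=-\tfrac12\log(1-W_*^2).
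\]
Note that $\mu=\infty$ exactly when $c=e$.

\subsection{The Recursion on Trees}\label{sec:trees}

Let $T$ be a Galton--Watson tree with Poisson$(c)$ offspring. Put
$m_0(v)=\rho$ and $m_{h+1}(v)=\prod_u(1-m_h(u))$, where $u$ ranges over the
children of $v$. The value $m_h$ at the root is multilinear in the values
placed at depth $h$, and $\E m_1=e^{-c\rho}=\rho$. Hence $m_h$ is a bounded
martingale. Its limit $m=m(T)$ satisfies
\begin{equation}\label{eq:rde}
m(v)=\prod_u(1-m(u)),\qquad \E m=\rho .
\end{equation}
Put $q_k=\E m^k$.

\begin{lemma}\label{lem:m}
We have $cq_2=W_*$. If $c>e$, then $q_2<\min(\rho,1/c)$ and $\Pb(0<m<1)>0$.
\end{lemma}
\begin{proof}
We have $\E m_0^2=\rho^2$ and $\E m_{h+1}^2=\rho^2\exp(c\,\E m_h^2)$. So
$\E m_h^2$ increases to the least solution of $q=\rho^2e^{cq}$. This equation
says that $cq\,e^{-cq}=We^{-W}$, so its solutions are $W_*/c$ and $\rho$. If
$c>e$ then $W_*<1<W$, and therefore $\E m^2<\E m$.
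\end{proof}

For $c>e$ and $k\ge2$ we can now define
\begin{equation}\label{eq:zk}
z_k=\exp\bigl((c-d)(1-\E(1-m)^k)\bigr)
\prod_{j=1}^k\bigl(1-(-1)^jcq_j\bigr)^{-\binom kj}.
\end{equation}
For $k=1$ this formula gives $z_1$.

\subsection{Cycles and Their Environments}

An \emph{$\ell$-environment} is a random digraph built as follows. Start with
a directed cycle $C$ of length $\ell$. At each vertex of $C$ root an
independent copy of $T$, with arcs directed towards $C$. Call all vertices
present so far \emph{upstream}. At each upstream vertex $v$ root a further
independent copy $T_v$ of $T$, with arcs directed away from $v$. The children
of $v$ in $T_v$ are its \emph{side neighbours}. Put $m_v=m(T_v)$.

Given the environment, declare each upstream vertex $v$ \emph{open} with
probability $m_v$, independently. The \emph{open set} consists of the upstream
vertices that have a directed path of open vertices to $C$. For even $\ell$,
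let $\varphi_L$ be the conditional probability that all of $C$ is open and the
open set has at most $L$ vertices. For $L=\infty$ we require the open set to
be finite. For odd $\ell$ put $\varphi_L=0$. For $s\in[0,1]$ define
\[
u=1+(-1)^\ell\prod_{v\in C}m_v,\qquad w_{s,L}=u-(2-s)\varphi_L .
\]
Since $\varphi_L\le\prod_{v\in C}m_v$, we have $0\le w_{s,L}\le u\le2$.

Put $\nu_1=d$ and $\nu_\ell=c^\ell/\ell$ for $\ell\ge2$. Let $\xi$ be a family
containing, independently for each $\ell$, a Poisson$(\nu_\ell)$ number of
independent $\ell$-environments. Write $\prod_h$ for the product over the
members of $\xi$ with $\ell\le h$, and $\E_\ell$ for expectation over one
$\ell$-environment. For bounded $f$,
\begin{equation}\label{eq:poisson}
\E\,\Prod_h f=\exp\Bigl(\sum_{\ell\le h}\nu_\ell\,\E_\ell[f-1]\Bigr).
\end{equation}
Finally, put
\[
a_h=\frac1{1+W}\exp\Bigl(-\sum_{\ell\le h}\frac{(-W)^\ell}{\ell}\Bigr),\qquad
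\mu_h=\sum_{\ell\le h}\nu_\ell\,\E_\ell\varphi_h .
\]

\begin{lemma}\label{lem:Lambda}
\begin{itemize}
\item[(a)] For every $c$, we have $\mu_h\to\mu$ as $h\to\infty$.
\item[(b)] Let $c>e$ and $k\ge1$. Then $a_h^k\,\E\prod_hu^k\to z_k$. For each
$s\in[0,1]$ the limit
\[
\Lambda(s)=\lim_{h\to\infty}a_h\Prod_h w_{s,\infty}
\]
exists almost surely and in $L^k$, and $a_h\prod_hw_{s,h}$ has the same limit
in $L^k$. Moreover $\E\Lambda(s)=z_1e^{-(2-s)\mu}$ and $\E\Lambda(s)^k\le z_k$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Unconditionally, upstream vertices are open independently with probability
$\rho$. So the open set grows from each vertex of $C$ as a Poisson$(W)$
branching process, whose extinction probability is $W_*/W$. Hence
$\nu_\ell\E_\ell\varphi_\infty=W_*^\ell/\ell$ for even $\ell$. Now apply
monotone convergence.

(b) Expanding $u^k$ in \eqref{eq:poisson} gives
\[
\log\E\,\Prod_hu^k=(c-d)\bigl(1-\E(1-m)^k\bigr)
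+\sum_{j=1}^k\binom kj\sum_{\ell\le h}\frac{((-1)^jcq_j)^\ell}{\ell}.
\]
Multiplication by $a_h^k$ replaces the contribution of $j=1$ by $(1+W)^{-k}$.
For $j\ge2$ the series converge, since $cq_j\le cq_2<1$. This gives the limit
$z_k$, with equality for every $h$ when $k=1$.

Put $X_h=a_h\prod_hw_{s,\infty}$. By \eqref{eq:poisson} and the proof of (a),
$\E X_h\to z_1e^{-(2-s)\mu}>0$. The ratio $X_h/\E X_h$ is a product of
independent factors of mean one, hence a martingale. It is bounded in every
$L^k$ because $w_{s,\infty}\le u$. So $X_h$ converges almost surely and in
every $L^k$, and the moment claims follow. Finally,
$X_h\le a_h\prod_hw_{s,h}\le a_h\prod_hu$, and the middle term has mean
$z_1e^{-(2-s)\mu_h}$. Its difference from $X_h$ thus tends to zero in $L^1$.
The difference is bounded in every $L^k$, so it tends to zero in every $L^k$.
\end{proof}

We write $\Lambda=\Lambda(1)$.

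\section{Properties of Random Theories}

We first count tuples of kernels. We then describe the kernels that lie near a
given one, and the effect of short cycles. The main theorems follow in
Sections~\ref{sec:number} and~\ref{sec:compare}.

\subsection{Tuples of Stable Models}

Let $x_1,\dots,x_k$ be sets of atoms. The \emph{type} of an atom $v$ is the
vector $\sigma_v\in\{0,1\}^k$ recording which of the sets contain it. We
identify the tuple with $\sigma$. Its \emph{profile} is the empirical
distribution of the types. The $\nor$ of a collection of types has a $1$
exactly in those coordinates where all of them have a $0$. The sets are all
kernels iff every $v$ satisfies its \emph{equation}:
\[
\sigma_v=\nor\{\sigma_u: v\to u\}.
\]
For fixed $\sigma$ these $n$ events are independent, since they concern arcs
leaving different atoms.

For a distribution $\pi$ on types, let $\Phi(\pi)$ be the law of the $\nor$ of
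a Poisson$(c)$ number of independent samples from $\pi$. For nonempty
$S\subseteq\{1,\dots,k\}$, let $Q_S$ be the $\pi$-probability that all
coordinates in $S$ equal $1$. These numbers are affine coordinates for $\pi$.
By inclusion--exclusion, $\Phi$ acts on them by
\begin{equation}\label{eq:Phi}
Q_S\ \longmapsto\
\exp\Bigl(c\sum_{\emptyset\ne S'\subseteq S}(-1)^{|S'|}Q_{S'}\Bigr).
\end{equation}
Let $\pi_k$ be the law of $k$ bits which, given $m$, are independent and equal
to $1$ with probability $m$. By \eqref{eq:rde} it is a fixed point of $\Phi$,
and it has $Q_S=q_{|S|}$. Call $k$ \emph{admissible} if $k=1$ or $c>e$. For
admissible $k$, every type has positive $\pi_k$-probability, by
Lemma~\ref{lem:m}.

\begin{lemma}\label{lem:fixed}
Every fixed point of $\Phi$ has $Q_{\{i\}}=\rho$ and
$Q_{\{i,j\}}\in\{q_2,\rho\}$ for $i\neq j$. If $c\le e$ then $q_2=\rho$. If
$c>e$, the only fixed point with all $Q_{\{i,j\}}=q_2$ is $\pi_k$.
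\end{lemma}
\begin{proof}
For $|S|\le2$, the fixed point equations are $Q=e^{-cQ}$ and $Q=\rho^2e^{cQ}$,
which were solved above. Let $c>e$ and suppose that all $Q_{\{i,j\}}=q_2$. For
$|S|\ge3$, equation \eqref{eq:Phi} determines
$Q_S\exp(-(-1)^{|S|}cQ_S)$ from the values on proper subsets of $S$. Both
$Qe^{cQ}$ and $Qe^{-cQ}$ are injective on $[0,1/c)$, and $Q_S\le q_2<1/c$. So
$Q_S$ is determined, by induction on $|S|$.
\end{proof}

Call a tuple \emph{typical} if its profile is within $n^{-2/5}$ of $\pi_k$.

\begin{lemma}\label{lem:count}
\begin{itemize}
\item[(a)] For all $k$ and $\delta>0$, the expected number of $k$-tuples of
kernels whose profile is at distance at least $\delta$ from every fixed point
of $\Phi$ is exponentially small in $n$.
\item[(b)] For admissible $k$, the expected number of typical $k$-tuples of
kernels tends to $z_k$. There is $\delta>0$ such that the expected number of
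other $k$-tuples of kernels with profile within $\delta$ of $\pi_k$ tends to
zero.
\end{itemize}
In particular $\E Z_n\to z_1$, as was shown in \cite{WWM}.
\end{lemma}
\begin{proof}
For a tuple with profile $\pi$, the equation of $v$ holds with probability
$\Phi(\pi)(\sigma_v)+O(1/n)$, uniformly in $\pi$. There are at most
$e^{nH(\pi)}$ such tuples, where $H$ is the entropy. By Pinsker's inequality,
the expected number of tuples of kernels with profile $\pi$ is
\begin{equation}\label{eq:pinsker}
O\bigl(\exp(-\tfrac n2\|\pi-\Phi(\pi)\|_1^2)\bigr).
\end{equation}
There are polynomially many profiles and $\Phi$ is continuous, so (a) follows.

Let $J$ be the Jacobian of $\Phi$ at $\pi_k$. By \eqref{eq:Phi} it is
triangular, with diagonal entries $(-1)^{|S|}cq_{|S|}$. Thus
\[
\det(I-J)=\prod_{j=1}^k\bigl(1-(-1)^jcq_j\bigr)^{\binom kj}>0 .
\]
So $\|\pi-\Phi(\pi)\|_1$ is at least a constant times $\|\pi-\pi_k\|_1$ near
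$\pi_k$. With \eqref{eq:pinsker} this proves the second claim of (b).

Now let the tuple be typical. Suppose first that loops have probability $c/n$.
Then the $\nor$ of the out-neighbours has the same law for every $v$, namely
$\Phi(\pi)+\psi/n+O(n^{-2})$, where $\psi$ is bounded and $\sum_\tau\psi(\tau)=0$.
The $\psi$ term multiplies the probability of all $n$ equations by
\[
\exp\Bigl(\sum_\tau\pi(\tau)\psi(\tau)/\Phi(\pi)(\tau)+o(1)\Bigr)=1+o(1).
\]
A loop at $v$ violates the equation of $v$ if $\sigma_v\ne0$, and is
irrelevant if $\sigma_v=0$. Changing the loop probability to $d/n$ therefore
contributes a factor $\exp((c-d)(1-\pi_k(0)))+o(1)$, where
$\pi_k(0)=\E(1-m)^k$.

It remains to sum $\binom{n}{n\pi}\prod_\tau\Phi(\pi)(\tau)^{n\pi(\tau)}$ over
typical profiles. Put $y=\pi-\pi_k$ and
$R(y)=\frac12\sum_\tau y(\tau)^2/\pi_k(\tau)$. By Stirling's formula the
summand is $(1+o(1))K_n\exp(-nR((I-J)y))$, where $K_n$ does not depend on $y$.
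If $J$ were zero these would be asymptotically the multinomial probabilities
for $\pi_k$, with sum tending to $1$. A linear change of variables in the
Gaussian integral shows that the sum tends to $1/\det(I-J)$. Comparison with
\eqref{eq:zk} completes the proof.
\end{proof}

Let $k$ be admissible and $\sigma$ typical. We write $\Pb_\sigma$ for the law
of $G_n$ conditioned on all the equations of $\sigma$. Under $\Pb_\sigma$ the
out-neighbourhoods are still independent. That of $v$ is conditioned on an
event of probability $\pi_k(\sigma_v)+o(1)$, which is bounded away from zero.
Hence
\begin{equation}\label{eq:arcs}
\text{any $t$ specified arcs are all present with probability }O(n^{-t}),
\end{equation}
for fixed $t$. The \emph{planted law} $\Pb^{(k)}$ chooses a typical $\sigma$
with probability proportional to the probability of its equations, and then
samples the graph from $\Pb_\sigma$. By Lemma~\ref{lem:count}, for bounded $f$,
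\begin{equation}\label{eq:plant}
\E\sum_{\sigma\text{ typical tuple of kernels}}f(G_n,\sigma)
=z_k\,\E^{(k)}f+o(1).
\end{equation}

\subsection{Nearby Stable Models}

We write $x\oplus\Delta$ for the symmetric difference of two sets. The
\emph{distance} between $x$ and $y$ is $|x\oplus y|$. Suppose that $x$ and
$x\oplus\Delta$ are both kernels. The kernel condition gives two facts.
\begin{itemize}
\item[(F1)] Each $v\in\Delta$ has an out-neighbour in $\Delta\setminus\{v\}$
and none in $x\setminus\Delta$.
\item[(F2)] No $v\notin\Delta$ has exactly one out-neighbour in $\Delta$ and
none in $x\setminus\Delta$.
\end{itemize}

\begin{lemma}\label{lem:near}
Let $c\ne e$ and let $k$ be admissible. There are $\varepsilon>0$ and
$\gamma<1$ such that the following holds for large $n$, all typical $\sigma$,
all $i\le k$ and all $1\le t\le\varepsilon n$. Under $\Pb_\sigma$, the
expected number of kernels at distance $t$ from $x_i$ is at most
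$(t+1)^{2^k}\gamma^t$.
\end{lemma}
\begin{proof}
By symmetry take $i=1$ and write $x=x_1$. Let $\zeta$ have law $\pi_k$, and
define
\[
A(\tau,\tau')=c\,\Pb\bigl(\zeta_1=1\text{ and }\zeta\wedge\neg\tau'=\tau\bigr),
\]
where the Boolean operations act coordinatewise. Then
$\sum_\tau A(\tau,\tau')=c\rho=W$ for every $\tau'$. Fix a set $\Delta$ of
size $t$, with $t_\tau$ atoms of type $\tau$. Put
$b_\tau=\sum_{\tau'}A(\tau,\tau')t_{\tau'}$, so that $\sum_\tau b_\tau=Wt$.
The constants implied below depend only on $c,d,k$.

Consider an atom $v$ before conditioning. The $\nor$ of its out-neighbours
outside $\Delta$ has law within $O(\varepsilon)$ of $\Phi(\pi_k)=\pi_k$, and
is independent of its arcs into $\Delta$. The first coordinate of this $\nor$
is $1$ iff $v$ has no out-neighbour in $x\setminus\Delta$. For
$u\in\Delta\setminus\{v\}$, the probability that $u$ is the only out-neighbour
of $v$ in $\Delta$ is $(1+O(\varepsilon))c/n$. The probability of two or more
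out-neighbours in $\Delta$ is $O(\varepsilon t/n)$.

Now divide by the probability of the equation of $v$. Under $\Pb_\sigma$, an
atom $v\in\Delta$ satisfies (F1) with probability at most
\[
\frac{b_{\sigma_v}+O(\varepsilon t)}{n\pi_k(\sigma_v)},
\]
and an atom $v\notin\Delta$ violates (F2) with probability given by an
expression of the same form. By independence, (F2) holds with probability at
most $\exp(-Wt+O(\varepsilon t))$.

At most $\prod_\tau((1+o(1))n\pi_k(\tau))^{t_\tau}/t_\tau!$ sets $\Delta$ have
the given counts $t_\tau$. The expected number of them for which
$x\oplus\Delta$ is a kernel is therefore at most
\[
e^{-Wt+O(\varepsilon t)}\prod_\tau
\frac{(b_\tau+O(\varepsilon t))^{t_\tau}}{t_\tau!}
\le e^{-Wt+O(\varepsilon t)}\frac{(Wt+O(\varepsilon t))^t}{t!}
\le\bigl(We^{1-W}+O(\varepsilon)\bigr)^t .
\]
The first inequality is the multinomial theorem. Since $W\ne1$, we have
$We^{1-W}<1$. Choose $\varepsilon$ small, and note that there are at most
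$(t+1)^{2^k}$ choices of the counts.
\end{proof}

An \emph{$L$-switch} of a kernel $x$ is a nonempty, weakly connected set
$\Delta$ of at most $L$ atoms such that $x\oplus\Delta$ is a kernel. Let
$j_L(x)$ be the number of $L$-switches. Call a digraph \emph{$L$-sparse} if no
weakly connected subgraph with at most $2L+1$ vertices has more arcs than
vertices. By \eqref{eq:arcs}, for fixed $L$ the graph is $L$-sparse whp under
$\Pb_\sigma$.

\begin{lemma}\label{lem:switch}
Let $x$ be a kernel of an $L$-sparse digraph. Each $L$-switch of $x$ contains
exactly one directed cycle, and distinct $L$-switches are disjoint. If
$\Delta$ is a union of $L$-switches, then $x\oplus\Delta$ is a kernel. Every
kernel within distance $L$ of $x$ has this form.
\end{lemma}
\begin{proof}
By (F1), each weak component of the difference of two kernels contains a
directed cycle. By sparseness, a component with at most $L$ vertices contains
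only one. Suppose that distinct switches $\Delta,\Delta'$ contain the same
cycle. Then $\Delta\oplus\Delta'$ is the difference of two kernels, so it
contains a second cycle, and $\Delta\cup\Delta'$ violates sparseness.

Now take two weakly connected sets of size at most $L$ that contain different
cycles. By sparseness they are disjoint, no arc joins them, and they have no
common in-neighbour. So the equation of any atom involves at most one of them.
Consequently, flipping several such sets yields a kernel iff flipping each one
separately does. Apply this to the switches of $x$, and to the components of
$x\oplus y$ for a kernel $y$ within distance $L$.
\end{proof}

Put $\varepsilon_0=(\rho-q_2)/2$ if $c>e$, and $\varepsilon_0=1$ if $c<e$. Two
kernels are \emph{close} if their distance is at most $\varepsilon_0n$. Let
$B(x)$ be the set of kernels close to $x$. By Lemmas~\ref{lem:fixed}
and~\ref{lem:count}(a), whp any two kernels are at distance $o(n)$ or, if
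$c>e$, at distance $(4\varepsilon_0+o(1))n$. So whp closeness is an
equivalence relation. We call its classes \emph{clusters}.

\begin{lemma}\label{lem:cluster}
If $c\ne e$, $k$ is admissible and $i\le k$, then
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\
\Pb^{(k)}\bigl(|B(x_i)|\ne2^{j_L(x_i)}\bigr)=0 .
\]
\end{lemma}
\begin{proof}
Take $\varepsilon$ from Lemma~\ref{lem:near}. Whp no kernel has distance
between $\varepsilon n$ and $\varepsilon_0n$ from $x_i$. This follows from
\eqref{eq:plant} and Lemmas~\ref{lem:fixed} and~\ref{lem:count}(a), applied to
$(k+1)$-tuples. The probability of a kernel at distance in $(L,\varepsilon n]$
is at most $\sum_{t>L}(t+1)^{2^k}\gamma^t$, which tends to zero with $L$.

Suppose that neither event occurs and that the graph is $L$-sparse. No union
of $L$-switches has more than $L$ atoms, since otherwise some union would have
size in $(L,2L]$. By Lemma~\ref{lem:switch}, $B(x_i)$ consists exactly of the
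$2^{j_L(x_i)}$ kernels obtained from these unions.
\end{proof}

\subsection{Short Cycles}

Let $C$ be a directed cycle and $h\ge1$. Let $U_h$ be the set of vertices with
a directed path of length at most $h$ to $C$. The \emph{$h$-neighbourhood} of
$C$ is the union of the directed paths of length at most $h$ that start in
$U_h$. Its \emph{leaves} are the vertices at directed distance exactly $h$
from $U_h$. The other vertices are \emph{inner}. Let $\xi_h(G_n)$ be the
multiset of isomorphism classes of $h$-neighbourhoods of the cycles of length
at most $h$. Define $\xi_h$ in the same way from the family $\xi$.

\begin{lemma}\label{lem:local}
The variable $\xi_h(G_n)$ converges in law to $\xi_h$. Moreover, let $k$ be
admissible, let $F$ be a bounded function, and let $s_1,\dots,s_k\in[0,1]$.
Then, uniformly over typical $\sigma$,
\[
\E_\sigma\Bigl[F(\xi_h(G_n))\prod_{i=1}^k(s_i/2)^{j_h(x_i)}\Bigr]
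\ \longrightarrow\
\frac{\E\bigl[F(\xi_h)\prod_{i=1}^k\prod_hw_{s_i,h}\bigr]}{\E\prod_hu^k}.
\]
\end{lemma}
\begin{proof}
The first claim is the case $k=0$ of the following argument, in which there is
no conditioning. By \eqref{eq:arcs}, the expected total size of the
neighbourhoods is bounded. Also, whp they are disjoint and each contains no
cycle but its own, even when directions are ignored.

Fix such a neighbourhood $H$, and an assignment $\tau$ of types to its
vertices that satisfies the equations of the inner vertices. We count the
cycles whose typed neighbourhood is $(H,\tau)$. The number of type-preserving
injections of $H$ is asymptotic to $n^{|H|}\prod_{v\in H}\pi_k(\tau_v)$. An
inner vertex $v$ receives exactly its prescribed out-neighbours with the
unconditioned probability divided by $\pi_k(\tau_v)+o(1)$.

We also need that no further arc enters a vertex $v'\in U_{h-1}$. With $\zeta$
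of law $\pi_k$, we have for $v\ne v'$
\[
\Pb_\sigma(v\to v')=\frac cn\cdot
\frac{\Pb(\zeta\wedge\neg\sigma_{v'}=\sigma_v)+o(1)}{\pi_k(\sigma_v)} .
\]
The sum over $v$ tends to $c$, whatever the type of $v'$. So each such $v'$
contributes a factor $e^{-c}+o(1)$, just as it does without conditioning.
Altogether, the limiting expected count is the intensity of $H$ in $\xi_h$
multiplied by
\begin{equation}\label{eq:weight}
\prod_{v\text{ leaf}}\pi_k(\tau_v),
\end{equation}
where isomorphic typings of $H$ are added together. The same calculation
factorises over disjoint neighbourhoods. Overlapping ones contribute $o(1)$,
by \eqref{eq:arcs}. By the method of factorial moments
\cite[Section 6.1]{JLR}, the counts converge to independent Poisson variables.

We next sum the weights \eqref{eq:weight} over $\tau$. Independent leaf types
with law $\pi_k$ can be generated in two steps. First extend $H$ to a full
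environment. Then, independently for each coordinate and each leaf, choose the
bit $1$ with the probability $m$ of the tree below that leaf. Fix the
environment and one coordinate. By \eqref{eq:rde}, a vertex $v\in U_h$ has
all its side neighbours at $0$ with probability $m_v$, independently over $v$.
Call $v$ open in that case. A closed vertex has value $0$, and an open vertex
has the opposite value to its successor on the way to, or around, $C$. There
are three cases.

\emph{Case 1: some vertex of $C$ is closed.} The equations have one solution,
and by (F1) no switch contains $C$.

\emph{Case 2: $C$ is open and $\ell$ is odd.} The equations have no solution.

\emph{Case 3: $C$ is open and $\ell$ is even.} The equations have two
solutions, which differ exactly on the open set. By (F1) and (F2), an
$h$-switch contains $C$ iff the open set has at most $h$ vertices.

The expected number of solutions in one coordinate is therefore $u$. If a
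solution with an $h$-switch through $C$ is given weight $s/2$, the expected
total weight is $u-2\varphi_h+s\varphi_h=w_{s,h}$. The coordinates are
independent given the environment. So the weights \eqref{eq:weight} sum to
$\E[u^k\mid H]$, and with the switch factors they sum to
$\E[\prod_iw_{s_i,h}\mid H]$.

By Lemma~\ref{lem:switch}, $j_h(x_i)$ is whp the number of cycles that lie in
an $h$-switch of $x_i$. The stated formula is now the change of intensity
formula for a Poisson process. Its normalising constant is
$\E\prod_hu^k$, by \eqref{eq:poisson}.
\end{proof}

\subsection{The Number of Stable Models}\label{sec:number}

Recall that $Z_n$ is the number of stable models of both $\M(D(G_n))$ and
$P(G_n)$. Let $N_n$ be the number of clusters, and $N_{n,j}$ the number of
clusters of size $2^j$.

\begin{theorem}\label{thm:main}
Let $c>0$ and $d\ge0$.
\begin{itemize}
\item[(a)] If $c<e$, then
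\[
\Pb(Z_n>0)\ \longrightarrow\ e^{(c-d)\rho}\sqrt{\frac{1-W}{1+W}} .
\]
Conditionally on $Z_n>0$, the law of $\log_2Z_n$ converges to Poisson$(\mu)$.
\item[(b)] If $c=e$, then $\Pb(Z_n>0)\to0$.
\item[(c)] If $c>e$, there are random variables $\Lambda_j\ge0$ with
$\Lambda(s)=\sum_{j\ge0}\Lambda_js^j$. Given $\xi$, let $N_0',N_1',\dots$ be
independent Poisson variables with means $\Lambda_0,\Lambda_1,\dots$. Then
$(N_{n,j})_j$ converges in law to $(N_j')_j$, and $Z_n$ converges in law to
$\sum_j2^jN_j'$. In particular $N_n$ converges to a mixed Poisson variable
with parameter $\Lambda$, and
\[
\Pb(Z_n>0)\ \longrightarrow\ 1-\E e^{-\Lambda}\in(0,1).
\]
\end{itemize}
\end{theorem}
\begin{proof}
(a) Apply Lemma~\ref{lem:local} with $k=1$ and $F=1$. By \eqref{eq:poisson},
\begin{equation}\label{eq:pgf}
\E^{(1)}\bigl[(s/2)^{j_h(x_1)}\bigr]\ \longrightarrow\ e^{-(2-s)\mu_h}
\qquad(0\le s\le1).
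\end{equation}
So $j_h(x_1)$ converges in law to Poisson$(2\mu_h)$. For $c<e$ we have
$Z_n=|B(x_1)|$. Lemmas~\ref{lem:cluster} and~\ref{lem:Lambda}(a) then show
that, under $\Pb^{(1)}$, the law of $\log_2Z_n$ converges to Poisson$(2\mu)$.
By \eqref{eq:plant}, with $f=1/Z_n$,
\[
\Pb(Z_n>0)=z_1\E^{(1)}[1/Z_n]+o(1)\ \longrightarrow\ z_1e^{-\mu},
\]
which is the stated value. In the same way
$\Pb(Z_n=2^j)\to z_12^{-j}e^{-2\mu}(2\mu)^j/j!$. Dividing by $z_1e^{-\mu}$
gives the Poisson$(\mu)$ probabilities.

(b) By Lemma~\ref{lem:switch}, $Z_n\ge2^{j_h(x_1)}$ whp under $\Pb^{(1)}$.
Formula \eqref{eq:pgf} holds for every $c$. Hence
$\limsup\Pb(Z_n>0)\le z_1e^{-\mu_h}$ for every $h$, and $\mu_h\to\infty$.

(c) Choose a uniformly random linear order on the subsets of the atoms,
independently of $G_n$. Call a kernel $x$ a \emph{leader} if it is the first
element of $B(x)$. Two distinct leaders are never close, and whp each cluster
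has exactly one leader. For $s_1,\dots,s_k\in[0,1]$ put
\[
S_n=\sum_{(x_1,\dots,x_k)}\ \prod_{i=1}^ks_i^{\log_2|B(x_i)|},
\]
where the sum is over ordered tuples of distinct leaders.

By Lemmas~\ref{lem:fixed} and~\ref{lem:count}, tuples that are not typical
contribute $o(1)$ to $\E S_n$, and $\limsup\E S_n\le z_k$. Taking all $s_i=1$
shows that every moment of the number of leaders is bounded. So the variables
$S_n$ are uniformly integrable.

In a typical tuple the kernels are at distance $(4\varepsilon_0+o(1))n$ from
each other, so the sets $B(x_i)$ are disjoint. All $x_i$ are then leaders with
probability $\prod_i1/|B(x_i)|$. Let $F$ be a bounded function of $\xi_{h_0}$
for some $h_0$. By \eqref{eq:plant},
\[
\E[FS_n]=z_k\,\E^{(k)}\Bigl[F\prod_{i=1}^k(s_i/2)^{\log_2|B(x_i)|}\Bigr]+o(1).
\]
Take $h\ge h_0$ and replace $\log_2|B(x_i)|$ by $j_h(x_i)$. By
Lemma~\ref{lem:cluster}, the limiting error tends to zero as $h\to\infty$. By
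Lemma~\ref{lem:local}, the resulting expression converges, as $n\to\infty$, to
\[
\frac{z_k}{a_h^k\,\E\prod_hu^k}\
\E\Bigl[F\prod_{i=1}^k\bigl(a_h\Prod_hw_{s_i,h}\bigr)\Bigr].
\]
Let $h\to\infty$ and use Lemma~\ref{lem:Lambda}(b). We obtain
\begin{equation}\label{eq:moments}
\E[FS_n]\ \longrightarrow\ \E\Bigl[F\prod_{i=1}^k\Lambda(s_i)\Bigr].
\end{equation}

By \eqref{eq:plant} and Lemma~\ref{lem:cluster} with $k=1$, whp the size of
every cluster is a power of two. Since $\E Z_n$ is bounded, the finitely
supported sequences $(N_{n,j})_j$ are tight. Take any subsequence along which
they converge jointly with all the $\xi_h(G_n)$, and call the limit
$((N_j')_j,(\xi_h)_h)$. The sequence $(\xi_h)_h$ determines $\xi$ up to
isomorphism, and so determines each $\Lambda(s)$. By uniform integrability and
\eqref{eq:moments}, almost surely
\[
\E\Bigl[\sum_{\text{distinct clusters }1,\dots,k}\ \prod_{i=1}^ks_i^{j_i}
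\Bigm|\xi\Bigr]=\prod_{i=1}^k\Lambda(s_i)
\]
for all $k$ and all rational $s_i$. Here the limit configuration has $N_j'$
clusters of size $2^j$, and $2^{j_i}$ is the size of the $i$th chosen cluster.

For $k=1$ this says that $\Lambda(s)=\sum_j\Lambda_js^j$ with
$\Lambda_j=\E[N_j'\mid\xi]$. In particular the $\Lambda_j$ do not depend on
the subsequence. Comparing coefficients for general $k$ shows that, given
$\xi$, the joint factorial moments of the $N_j'$ are those of independent
Poisson variables with means $\Lambda_j$. These moments determine the
conditional law. So all subsequential limits agree, which proves convergence.
Finally, $0<\E\Lambda<\infty$, and hence $0<\E e^{-\Lambda}<1$.
\end{proof}

The limit in (c) is not in closed form, but its behaviour at both ends of the
range is easy to read off. Write $p(c)=\lim_n\Pb(Z_n>0)$, with $d$ fixed.

\begin{corollary}
We have $p(c)>0$ iff $c\ne e$. Moreover $p(c)\to0$ as $c\to e$ from either
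side, and $p(c)\to1$ as $c\to\infty$.
\end{corollary}
\begin{proof}
The first claim is contained in Theorem~\ref{thm:main}. For all $c$ we have
$p(c)\le z_1e^{-\mu}=z_1\sqrt{1-W_*^2}$, and $W_*\to1$ as $c\to e$. As
$c\to\infty$, we have $W_*\to0$ and $\E\Lambda=z_1e^{-\mu}\to\infty$. Also, by
\eqref{eq:zk},
\[
\frac{\E\Lambda^2}{(\E\Lambda)^2}\le\frac{z_2e^{2\mu}}{z_1^2}
=\frac{e^{2\mu-(c-d)q_2}}{1-W_*}\ \longrightarrow\ 1 .
\]
So $\Lambda\to\infty$ in probability.
\end{proof}

\subsection{Comparison with Defeasible Logic}\label{sec:compare}

We now compare the two kinds of sceptical conclusion. Put
$g(t)=\exp(-ce^{-ct})$, and let $t_*$ be the least fixed point of $g$ in
$[0,1]$.

\begin{theorem}\label{thm:compare}
\begin{itemize}
\item[(a)] If $c\le e$, then whp $D(G_n)$ decides all but $o(n)$ atoms.
\item[(b)] If $c>e$, then $q_k>t_*$ for every $k\ge1$. Conditionally on the
existence of a stable model, whp:
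\begin{itemize}
\item[(i)] $\dfs(a)$ is a sceptical conclusion of $\M(D(G_n))$ for
$(q_{N_n}+o(1))n$ atoms $a$;
\item[(ii)] $D(G_n)\vdash+\partial a$ for at most $(t_*+o(1))n$ atoms $a$.
\end{itemize}
\end{itemize}
\end{theorem}
Since $N_n$ is tight, part (b) says that the number of sceptical conclusions
missed by defeasible logic is of order $n$ in probability.

\begin{proof}
We have $g(\rho)=\rho$ and $g'(t)=cye^{-y}$, where $y=ce^{-ct}$.

(a) Here $g'\le c/e\le1$, with equality at no more than one point. So $\rho$
is the only fixed point, and $t_h=g^h(0)$ increases to $\rho$. Put
$T_0=\emptyset$. Let $F_h$ be the set of atoms with an out-neighbour in $T_h$,
and $T_{h+1}$ the set of atoms with all out-neighbours in $F_h$. By
Proposition~\ref{prop:kernel}(b), the atoms of $T_h$ are tagged $+\partial$
and those of $F_h$ are tagged $-\partial$.

Membership in these sets depends on the paths of bounded length from an atom,
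which converge in law to those of the Poisson tree. So an atom lies in $T_h$
and in $F_h$ with limiting probabilities $t_h$ and $1-e^{-ct_h}$. By coherence
the two sets are disjoint. The expected fraction of undecided atoms is
therefore at most $e^{-ct_h}-t_h+o(1)$, and $e^{-ct_h}-t_h\to0$ as
$h\to\infty$.

(b) By \eqref{eq:rde}, $m=1$ iff all children have $m=0$, and $m=0$ iff some
child has $m=1$. Hence $\Pb(m=1)$ is a fixed point of $g$. By
Lemma~\ref{lem:m}, $q_k>\Pb(m=1)\ge t_*$.

For (i), fix $k$. By Lemmas~\ref{lem:fixed} and~\ref{lem:count}(a), whp any
$k$ kernels from distinct clusters have $(q_k+o(1))n$ atoms in common. Kernels
in the same cluster differ in $o(n)$ atoms, and $Z_n$ is tight. This gives (i).

For (ii), note that $g'$ is unimodal, so $g$ has at most three fixed points.
Also $g'(\rho)=W^2>1$, $g(0)>0$ and $g(1)<1$. So there are exactly three, the
middle one is $\rho$, and $g(t)<t$ for $t_*<t<\rho$. Fix such a $t$ and put
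$i=\lfloor tn\rfloor$. By \eqref{eq:plant}, and because $p(c)>0$, it suffices
to show that whp at most $i$ atoms are tagged $+\partial$ under the law
$\Pb_x$ of a typical planted kernel $x$.

List the atoms of $x$ as $v_1,v_2,\dots$ in the following way. Let $Y_r$ be
the set of atoms with an arc into $\{v_1,\dots,v_r\}$. Take $v_{r+1}$ to be
the least unlisted atom of $x$ with all its out-neighbours in $Y_r$, if there
is one, and otherwise the least unlisted atom of $x$. By
Proposition~\ref{prop:kernel}(b), the atoms tagged $+\partial$ are those
listed before the first time that there is none. If there are more than $i$ of
them, then more than $i$ atoms of $x$ have all their out-neighbours in $Y_i$.

Under $\Pb_x$, the in-neighbourhoods of the atoms of $x$ are exchangeable, and
they are independent of the arcs leaving $x$. Given those arcs, $v_{r+1}$ is
determined by the in-neighbourhoods of $v_1,\dots,v_r$. Therefore $Y_i$ has
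the same law as for a fixed listing, and it is independent of the arcs leaving
$x$. For a fixed listing, the atoms outside $x$ belong to $Y_i$ independently
with probability $(1-e^{-ct})/(1-\rho)+o(1)$. So whp
$|Y_i|=(1-e^{-ct}+o(1))n$.

Given $Y_i$, the atoms of $x$ have all their out-neighbours in $Y_i$
independently, with probability $\exp(-c(e^{-ct}-\rho))+o(1)$. Since
$\rho e^{c\rho}=1$, whp the number of such atoms is $(g(t)+o(1))n$, which is
less than $i$. Letting $t$ decrease to $t_*$ proves (ii).
\end{proof}

\begin{example}
Take $d=0$. At $c=2$ a stable model exists with limiting probability about
$0.66$, and defeasible logic decides almost every atom. At $c=5$ we have
$\rho\approx0.265$, $q_2\approx0.146$ and $t_*\approx0.008$. Defeasible logic
then proves less than $1\%$ of the atoms. The sceptical stable semantics
proves about $26.5\%$ of them when there is one cluster, and about $14.6\%$
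when there are two. Both cases have positive limiting probability.
\end{example}

\section{Conclusion}

We determined the limit distribution of the number of stable models of a
sparse random attack theory, at every density. Stable models exist with
positive limiting probability except at $c=e$. The same point separates the
densities at which defeasible logic decides almost every atom from those at
which it misses a linear number of sceptical conclusions.

The agreement between the two semantics, known for decisive theories, thus
extends up to $o(n)$ atoms to typical consistent theories with cycles below
the threshold, and fails on a large scale above it. Our results concern rules
with at most one body literal. For longer bodies the counting method is still
available, but the classification of fixed points in Lemma~\ref{lem:fixed}
would have to be redone, and we leave that case open.

\begin{thebibliography}{99}

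\bibitem{AC} D. Achlioptas and A. Coja-Oghlan. Algorithmic barriers from phase
transitions. In \emph{Proc. FOCS}, 2008.

\bibitem{AB} D. Aldous and A. Bandyopadhyay. A survey of max-type recursive
distributional equations. \emph{Annals of Applied Probability} 15, 2005.

\bibitem{ABGM} G. Antoniou, D. Billington, G. Governatori and M. J. Maher.
Embedding defeasible logic into logic programming. \emph{Theory and Practice
of Logic Programming} 6, 2006.

\bibitem{DT} Y. Dimopoulos and A. Torres. Graph theoretical structures in
logic programs and default theories. \emph{Theoretical Computer Science} 170,
1996.

\bibitem{Dung} P. M. Dung. On the acceptability of arguments and its
fundamental role in nonmonotonic reasoning, logic programming and $n$-person
games. \emph{Artificial Intelligence} 77, 1995.

\bibitem{DW} S. Dyrkolbotn and M. Walicki. Parity-safe digraphs with countably
many ends are kernel-perfect. arXiv:2611.29786, 2026.

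\bibitem{FV} W. Fernandez de la Vega. Kernels in random graphs. \emph{Discrete
Mathematics} 82, 1990.

\bibitem{GL} M. Gelfond and V. Lifschitz. The stable model semantics for logic
programming. In \emph{Proc. ICLP/SLP}, 1988.

\bibitem{HM} A. E. Holroyd and J. B. Martin. Galton--Watson games.
\emph{Random Structures and Algorithms} 59, 2021.

\bibitem{Janson} S. Janson. Random regular graphs: asymptotic distributions
and contiguity. \emph{Combinatorics, Probability and Computing} 4, 1995.

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski. \emph{Random Graphs}.
Wiley, 2000.

\bibitem{KS} R. M. Karp and M. Sipser. Maximum matchings in sparse random
graphs. In \emph{Proc. FOCS}, 1981.

\bibitem{Kunen} K. Kunen. Negation in logic programming. \emph{Journal of
Logic Programming} 4, 1987.

\bibitem{Maher} M. J. Maher. Propositional defeasible logic has linear
complexity. \emph{Theory and Practice of Logic Programming} 1, 2001.

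\bibitem{MT} W. Marek and M. Truszczy\'nski. Autoepistemic logic.
\emph{Journal of the ACM} 38, 1991.

\bibitem{NT} G. Namasivayam and M. Truszczy\'nski. Simple random logic
programs. In \emph{Proc. LPNMR}, 2009.

\bibitem{Nute} D. Nute. Defeasible logic. In \emph{Handbook of Logic in
Artificial Intelligence and Logic Programming}, volume 3. Oxford University
Press, 1994.

\bibitem{Richardson} M. Richardson. Solutions of irreflexive relations.
\emph{Annals of Mathematics} 58, 1953.

\bibitem{RW} R. W. Robinson and N. C. Wormald. Almost all regular graphs are
Hamiltonian. \emph{Random Structures and Algorithms} 5, 1994.

\bibitem{Tomescu} I. Tomescu. Almost all digraphs have a k
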